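# Optimal Fair Dynamic Auctions: Threat Paths, Approximation, and Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of Fallah, Jordan and Ulichney, in which a seller auctions one item in each of $T$ rounds and must give every group of buyers a minimum discounted share. We show that their recursive mechanism can earn an arbitrarily small fraction of the optimal revenue, and we determine the optimal mechanism for any number of groups, without regularity assumptions. It assigns each buyer one *threat path* of histories, charges her information rent only along that path, and maximizes fair welfare off all such paths. We then give a scheme that loses a factor $1-\varepsilon$ in revenue and in shares. It runs in polynomial time for any fixed number of groups, whatever the discount factor. Finally, we prove that the loss in shares cannot be avoided. Under exact fairness, it is NP-hard to approximate revenue within any constant factor above $1/2$ for two groups, and NP-complete to decide feasibility for three.

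## 1 Introduction

Public contracts, housing and spectrum are often sold repeatedly, under rules that reserve a share of the supply for designated groups. Such rules link the rounds together. Today's winner affects who can win tomorrow, so even a losing bidder cares about the outcome.

Fallah, Jordan and Ulichney [5], henceforth FJU, formulated revenue maximization in this setting. Their main result (Theorem 2, extended to many groups in Theorem 4) constructs a mechanism by backward induction on revenue. They also give two approximations. One uses $O((1/\varepsilon)^{1/\log(1/\delta)})$ oracle calls, where $\delta$ is the discount factor. The other is polynomial in $1/(1-\delta)$, but loses a constant factor in revenue and in shares.

We first solve their optimization problem exactly (Theorem 1). Backward induction on revenue describes a seller who reoptimizes in each round. The stated problem lets her commit, and she can then collect future buyer surplus in advance. The gap between the two is unbounded, even with two rounds and four buyers (Proposition 2). The difficulty in finding the optimum is that the mechanism remembers only past winners. It cannot recognize a buyer who stayed away, so a threat against her may also have to be carried out on the equilibrium path.

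We next turn to computation (Theorem 2). For a fixed number of buyers, our scheme is polynomial in $T$ and $1/\varepsilon$, with degree independent of $\delta$ and $\varepsilon$. For large groups, a simpler mechanism is nearly optimal. Both are measured against the true optimum.

Both also relax the shares slightly, and one would like a scheme that meets them exactly. Theorem 3 shows that none exists unless P = NP. Its proof shows that subset sum, with a target interval, remains NP-hard when the weights are exactly $1,\delta,\dots,\delta^{m-1}$.

### 1.1 Related Work

**Fair auctions.** FJU is the closest work. The use of subsidies in the static case is due to Pai and Vohra [12] and FJU, building on Myerson [11].

**Threats and early contracting.** Punishing an absent buyer with her least favorite allocation comes from Jehiel, Moldovanu and Stacchetti [7]; see also [6]. In those papers the externalities are given, whereas here the seller designs them. That a seller can extract rents on information arriving after contracting is also well known [1, 3, 4]. Our upper bound $B$ below is an instance of that principle. Mirrokni et al. [10] obtain a virtual-welfare characterization and an approximation scheme in a different model, with recorded bids, cumulative ex post participation and no quotas.

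**Computation.** We round residual quotas in the way that McMahan and Zhu [9] round costs in constrained Markov decision processes. Their hardness results allow general costs, while ours are fixed by the single number $\delta$. Boker, Henzinger and Otop [2] study the decidability of hitting an exact discounted sum. Our reduction uses Ljunggren's factorization method [8] and the classical construction of polynomial multiples with nonnegative coefficients.

## 2 Model

There are $L\ge2$ groups of $n$ buyers each. Let $N=nL$, and let $g(k)$ be the group of buyer $k$. Round $t\in[T]$ has weight $w_t=\delta^{t-1}$, where $\delta\in(0,1]$, and $S=\sum_tw_t$. Values are independent across buyers and rounds. In round $t$, buyer $k$ draws her value from $F^t_{g(k)}$, which has a positive continuous density on a closed subinterval of $[0,1]$. We write $\rho_k^t=(1-F^t_{g(k)})/f^t_{g(k)}$ and $\phi_k^t(v)=v-\rho_k^t(v)$.

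**Timeline.** An outcome is a winner $j\in[N]$ or no sale, written $j=0$, with $v_0=0$. A history $h$ lists the past outcomes, and $hj$ is its extension by $j$. Throughout, $t=|h|+1$. Given $h$ and the current bids, the mechanism chooses outcome probabilities $x_j(h)$ and bounded payments $p_k(h)$. It also specifies the outcome when a buyer is absent. We allow lotteries, but the optimal mechanism uses them only to break ties in round $T$.

**The fairness constraint.** Group $i$ has share $\alpha_i$ and quota $a_i=\alpha_iS$. Its residual is
$$r_i(h)=\Big(a_i-\sum_{s<t:\ g(j_s)=i}w_s\Big)^+ .$$
A mechanism is *fair* if, whatever bids or absences occurred earlier, group $i$ wins round $T$ with probability at least $r_i(h)/w_T$. This is FJU's constraint.

Accordingly, a history of length $T-1$ is *feasible* if $\sum_ir_i(h)\le w_T$. A shorter history is feasible if it has a feasible extension. One may also require a sale in every round before $T$, as in FJU's Assumption 2. All our results hold with or without this requirement. We assume the instance is feasible, except when deciding feasibility.

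Let $A(h)$ be the set of outcomes that preserve feasibility; in round $T$ it contains all outcomes. If $k$ is absent, the outcome must lie in $A_k(h)=A(h)\setminus\{k\}$. For $n=1$ we follow FJU and set $A_k(h)=A(h)$, with the absent buyer receiving no utility in that round.

**Truthful mechanisms.** Let $U_k(h)$ be buyer $k$'s expected utility from $h$ onward, discounted to round one, under truthful bidding. Her payoff at $h$ is
$$w_t\big(v_kx_k(h)-p_k(h)\big)+\sum_jx_j(h)\,U_k(hj).\tag{1}$$
A mechanism is *ex post incentive compatible* (EPIC) if bidding $v_k$ maximizes (1) for every $h$ and $v_{-k}$. It is *individually rational* (IR) if, for every $h$ and $v_k$, the expectation of (1) is at least her expected continuation utility from skipping the round.

We let OPT denote the supremum of expected discounted revenue over fair, EPIC and IR mechanisms. We also consider the variant in which *absences are recorded* in the history.

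## 3 The Static Case

Consider one round with outcome set $A$. Give each buyer a continuous score $\psi_k(v_k)$, and put $\psi_0=0$. A rule is *monotone* if each $x_k$ is nondecreasing in $v_k$. The *ironed* score $\bar\psi_k$ is the derivative of the convex envelope of $u\mapsto\int_0^u\psi_k(F^{-1}(z))\,dz$, evaluated at $u=F(v_k)$. We use two facts from Myerson [11].

- **(M1)** Truthful bidding is optimal if and only if the rule is monotone and utility equals $c(v_{-k})+\int_{\underline v}^{v_k}x_k(z,v_{-k})\,dz$ for some function $c$. The integral has expectation $\mathbb E[\rho_kx_k]$.
- **(M2)** For monotone rules, $\mathbb E[\psi_kx_k]\le\mathbb E[\bar\psi_kx_k]$. Equality holds if $x_k$ depends on $v_k$ only through $\bar\psi_k(v_k)$.

The *auction with subsidies* $s\in\mathbb R^A$ selects an outcome maximizing $\bar\psi_j(v_j)+s_j$. It breaks ties by a priority order, which may be random but is independent of the bids. Let $\Phi(s)=\mathbb E\max_{j\in A}(\bar\psi_j+s_j)$.

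**Proposition 1.** *Among monotone rules:*

1. *The maximum of $\mathbb E\sum_j(\psi_j+s_j)x_j$ is $\Phi(s)$. It is attained by the auction with subsidies $s$.*
2. *For a distribution $q$ on $A$, the maximum of $\mathbb E\sum_j\psi_jx_j$ subject to $\mathbb Ex=q$ is $M(q)=\min_s\{\Phi(s)-q\cdot s\}$. It is attained by a subsidized auction.*
3. *Suppose all outcomes are allowed and group $i$ must win with probability at least $\sigma_i$, where $\sum_i\sigma_i\le1$. Then $\mathbb E\sum_j\psi_jx_j$ is maximized by an auction with $s_0=0$ and $s_k=\eta_{g(k)}\ge0$.*

Part 3 settles the case $T=1$, so from now on $T\ge2$. All proofs are in the appendix.

## 4 The Dynamic Case

An *admissible rule* $x$ specifies, at each feasible history, a monotone rule on $A(h)$, and is fair in round $T$. Define its welfare, its current information rents, and its least continuation utilities by
$$W(h)=\mathbb E\sum_jx_j(h)\big(w_tv_j+W(hj)\big),\qquad I_k(h)=w_t\,\mathbb E[\rho_k^tx_k(h)],$$
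$$u_k(h)=I_k(h)+\min_{j\in A_k(h)}u_k(hj).\tag{2}$$
Here $W=u_k=0$ after round $T$.

**Lemma 1.** *Every fair, EPIC and IR mechanism has an admissible rule and satisfies $U_k\ge u_k$. Conversely, every admissible rule can be implemented with $U_k=u_k$, and hence with revenue $W(\emptyset)-\sum_ku_k(\emptyset)$. To do so, choose a minimizer in (2) when $k$ is absent, and charge*
$$p_k(h)=v_kx_k-\int_{\underline v}^{v_k}x_k\,dz+\frac1{w_t}\Big(\sum_jx_ju_k(hj)-\min_{j\in A_k(h)}u_k(hj)\Big).\tag{3}$$

A *threat path* for $k$ is a sequence of histories $\emptyset=h^1,\dots,h^T$ in which each $h^{t+1}$ extends $h^t$ by an outcome in $A_k(h^t)$. By (2), $u_k(\emptyset)$ is the least total rent along such a path. Thus welfare at a history is weighted by the probability of reaching it, while rent is weighted by zero or one.

This suggests two additional state variables, a set $K\subseteq[N]$ and a number $\lambda\in[0,1]$. Define
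$$J(h,K,\lambda)=\sup_x\Big\{\lambda W(h)-\sum_{k\in K}u_k(h)\Big\},\qquad \psi_k(v)=w_t\big(\lambda v-\mathbf 1_{k\in K}\,\rho_k^t(v)\big).\tag{4}$$

Let $W^*(h)$ be the largest fair welfare from $h$ onward. In round $T$ it is given by Proposition 1(3) with scores $w_Tv$. In earlier rounds,
$$W^*(h)=\mathbb E\max_{j\in A(h)}\big(w_tv_j+W^*(hj)\big).$$
By backward induction, this is optimal even among policies with unlimited memory. We call the corresponding rule *efficient*.

**Theorem 1.** *We have $\mathrm{OPT}=J(\emptyset,[N],1)$, and $J$ depends on $h$ only through $t$ and $r(h)$. In round $T$, $J$ is the value in Proposition 1(3), with scores (4) and $\sigma=r(h)/w_T$. For $t<T$,*
$$J(h,K,\lambda)=\max_{q,\,(K_j)}\Big\{M(q)+\sum_{j\in A(h)}J(hj,K_j,\lambda q_j)\Big\}.\tag{5}$$
*Here $M$ uses the scores (4), and $q$ is a distribution on $A(h)$. The sets $K_j$, which may be empty, partition $K$, and $k\in K_j$ is allowed only if $j\in A_k(h)$.*

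*Moreover, there are an optimal mechanism and one threat path per buyer with the following properties. Let $K(h)$ be the set of buyers whose path contains $h$. Let $\lambda(h)$ be the probability of reaching $h$, and use these in the scores (4).*

1. *If $K(h)=\emptyset$, the allocation from $h$ onward is efficient.*
2. *If $K(h)\ne\emptyset$ and $t<T$, the allocation is deterministic and almost surely maximizes $\bar\psi_j(v_j)+\lambda(h)W(hj)$ over $A(h)$.*
3. *If $K(h)\ne\emptyset$ and $t=T$, it maximizes $\bar\psi_j(v_j)$ plus a nonnegative group subsidy.*
4. *Payments are given by (3).*

Three features of this mechanism stand out.

- In each round, at most $N$ histories depart from efficiency.
- Up to scaling, a buyer's score is $v$ off her threat path and $v-\rho(v)/\lambda(h)$ on it, when $\lambda(h)>0$. In round one this is Myerson's virtual value. Backward induction on revenue uses the first-round weights $K=[N]$ and $\lambda=1$ at every history.
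- A buyer who loses before round $T$ is never paid, since (3) is then nonnegative. In FJU's mechanism, losing members of the winning group receive a participation bonus.

### 4.1 How much is commitment worth?

**Proposition 2.** *Let $L=n=T=2$, $\delta=1$ and $\alpha_1=\alpha_2\le1/4$. There are i.i.d. regular values for which the mechanism of FJU's Theorem 2 earns an arbitrarily small fraction of OPT.*

In fact, the seller can collect almost all welfare after round one. Let
$$B=\mathbb E\max_{j\in A(\emptyset)}\big(\bar\phi^1_j(v_j)+W^*(j)\big),\qquad W^\circ=\max_{j\in A(\emptyset)}W^*(j),$$
where $\bar\phi_0^1=0$.

**Proposition 3.** *Revenue never exceeds $B$, even if absences are recorded. If they are recorded and $n\ge2$, then $B$ is attained. With only winners recorded, $\mathrm{OPT}\ge W^\circ/2$ for $n\ge2$, and*
$$\mathrm{OPT}\ge B-\frac2{n-1}\min\{1,B\}\qquad\text{for }n\ge3.$$

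The last bound comes from barring a few buyers from round one. A win by one of them then signals that somebody was absent.

### 4.2 An Approximation Scheme

Like FJU, we treat one-round computations as oracle calls. Given scores of the form (4), and either subsidies or group bounds, our oracle returns the auction of Proposition 1(1) or 1(3). It also returns that auction's outcome probabilities, welfare and rents. A *step* is an oracle call or an arithmetic operation.

**Theorem 2.** *For every $\delta\in(0,1]$ and $\varepsilon\in(0,1)$, one can compute an EPIC and IR mechanism that is fair for the shares $(1-\varepsilon)\alpha_i$, with any one of the following guarantees.*

1. *In $(NT/\varepsilon)^{O(N)}$ steps, revenue at least $(1-\varepsilon)\mathrm{OPT}$ if $n\ge2$, and at least $\mathrm{OPT}-\varepsilon$ if $n=1$.*
2. *For $n\ge3$, in $\mathrm{poly}(N)(T/\varepsilon)^{O(L)}$ steps, revenue at least $B-\frac2{n-1}\min\{1,B\}$.*
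3. *If absences are recorded and $n\ge2$, in the same number of steps as part 2, revenue at least $B$.*

Using part 2 when $n\ge1+2/\varepsilon$, and part 1 otherwise, gives polynomial time for fixed $L$ and $\varepsilon$ and all $n$.

**Remark.** If $\delta<1$ and $T$ is large, one may replace $T$ in these bounds by $H=1+\lceil\ln(1/\varepsilon)/(1-\delta)\rceil$. The shares become $\alpha_i-2\varepsilon$, and revenue falls by at most a further $\varepsilon S$. For fixed $N$, the cost is then polynomial in both $1/\varepsilon$ and $1/(1-\delta)$.

## 5 Exact Fairness

In the next result, $\delta$ and the shares are rationals written in binary, and the input lists the distributions of every round.

**Theorem 3.** *The following hold whether or not absences are recorded.*

1. *For $L=3$, deciding whether a fair mechanism exists is NP-complete.*
2. *For feasible instances with $L=n=2$, approximating the optimal revenue within any constant factor greater than $1/2$ is NP-hard. The factor $0.93$ is NP-hard even when all distributions are uniform.*

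When the quotas leave a few items unassigned, exact fairness costs only a bounded amount, regardless of $T$ and $\delta$.

**Proposition 4.** *Suppose $n\ge3$ and $\sum_i\alpha_i\le1-(3L+1)/S$. Then an exactly fair, EPIC and IR mechanism with revenue at least $\mathrm{OPT}-2L-1$ can be computed in $\mathrm{poly}(N)\,T^{O(L)}$ steps.*

## 6 Conclusion and Future Directions

We have characterized the optimal fair dynamic auction, approximated it efficiently with slightly relaxed shares, and shown that some relaxation is necessary. Two questions remain open. When only winners are recorded, we do not know whether the running time can be polynomial in $n$ and $1/\varepsilon$ together. We also do not know whether the factor $1/2$ in Theorem 3 can be achieved.

## A Proofs

### A.1 Proof of Proposition 1

A subsidized auction is monotone and depends on values only through the ironed scores. Part 1 therefore follows from (M2).

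The function $\Phi$ is convex. Its derivative at $s$ in direction $d$ is $\mathbb E\max d_j$, where the maximum is over the outcomes tied for the highest subsidized score. This equals $\max_\pi d\cdot q^\pi$, where $q^\pi$ is the outcome distribution under priority order $\pi$. Hence $\partial\Phi(s)$ is the convex hull of the vectors $q^\pi$, and each of its points is realized by a random priority order.

For part 2, minimize $\Phi(s)-q\cdot s$. For part 3, minimize $\Phi(s(\eta))-\sigma\cdot\eta$ over $\eta\ge0$, where $s(\eta)$ denotes the group subsidies.

Both minima are attained. Let $|\bar\psi_j|\le c$. If the sorted subsidies have a gap exceeding $2c$, the winner always lies above it. Lower all subsidies above the gap by the excess $\Delta$. This reduces $\Phi$ by $\Delta$ and the subtracted term by at most $\Delta$. Normalizing the smallest subsidy to zero, we may thus restrict to a compact set.

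At a minimizer in part 2, $q\in\partial\Phi(s)$. At a minimizer in part 3, some point of $\partial\Phi(s(\eta))$ meets all group bounds, with equality whenever $\eta_i>0$. In both cases the corresponding auction is feasible and its value equals the minimum. By part 1, no feasible monotone rule does better. ∎

### A.2 Proof of Lemma 1

At a fixed history, absorb the continuation term of (1) into the payment. By (M1), EPIC holds exactly when the rule is monotone and the truthful payoff is $c(v_{-k})+w_t\int_{\underline v}^{v_k}x_k\,dz$. Therefore $U_k(h)=\mathbb Ec+I_k(h)$. IR for the lowest type gives $\mathbb Ec\ge\min_{j\in A_k(h)}U_k(hj)$, and backward induction yields $U_k\ge u_k$.

Conversely, suppose $U_k=u_k$ at all later histories. Under (3), the truthful payoff has the form above with $c=\min_{j\in A_k(h)}u_k(hj)$. This constant is also her utility from being absent. So EPIC and IR hold, and $U_k(h)=u_k(h)$. After an absence in round $T$, use any fair lottery. Finally, revenue is welfare minus total buyer utility. ∎

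### A.3 Proof of Theorem 1

Lemma 1 gives $\mathrm{OPT}=J(\emptyset,[N],1)$. The claim for round $T$ is Proposition 1(3). For $t<T$, put $q=\mathbb Ex(h)$. By (2),
$$\lambda W(h)-\sum_{k\in K}u_k(h)=\mathbb E\sum_j\psi_jx_j(h)+\max_{(K_j)}\sum_j\Big(\lambda q_jW(hj)-\sum_{k\in K_j}u_k(hj)\Big).$$
For fixed $q$ and $(K_j)$, the rule at $h$ and the rules in the different subtrees can be optimized separately. This gives (5) as a supremum.

The function $M$ is upper semicontinuous, being an infimum of affine functions. The function $J$ is $S$-Lipschitz in $\lambda$, because $0\le W\le S$. So the supremum in (5) is a maximum. By induction and Proposition 1(2), the supremum in (4) is attained too. The recursion involves $h$ only through $t$ and $r(h)$.

For the structural claims, unroll (2). It shows that OPT is the maximum, over admissible rules and threat paths, of
$$W(\emptyset)-\sum_h\sum_{k\in K(h)}I_k(h).\tag{6}$$
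Fix a maximizer. In every subtree with $K(h)=\emptyset$, substitute the efficient rule. This cannot decrease (6).

As a function of the rule at a single history $h$, expression (6) is a constant plus
$$\mathbb E\sum_j\big(\psi_j+\lambda(h)W(hj)\big)x_j(h).$$
Visit the remaining histories in order of length. Before round $T$, substitute the auction with subsidies $\lambda(h)W(hj)$ and a fixed priority order. In round $T$, use Proposition 1(3). Each substitution preserves optimality.

Later substitutions may change $W(hj)$, but the final rule still maximizes (6). For $t<T$, its rule at $h$ therefore attains $\Phi$ for the final subsidies. By (M2), it selects a highest subsidized score almost surely. Lemma 1 supplies the payments. ∎

### A.4 Proof of Proposition 2

Let every value have density $c/((1-c)v^2)$ on $[c,1]$. Then $\phi(v)=v^2$ is increasing, $\mathbb E\phi=c$, and $\mathbb Ev\ge c\ln(1/c)$.

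The optimal static auction always sells, and each group wins with probability $1/2$. Residuals are at most $1/2$, so they do not bind in round two. All continuation differences in FJU's Theorem 2 thus vanish, and their mechanism repeats the static auction. It earns at most $2\cdot4\,\mathbb E\phi=8c$.

Instead, give the first item to the highest bidder. Give her the second item too if her new value is at least the $2\alpha_1$-quantile. Otherwise give it to a fixed member of the other group. This rule is deterministic and admissible.

If $k$'s group-mate wins round one, then $k$ wins nothing afterward. Hence $u_k(\emptyset)=I_k(\emptyset)$. By Lemma 1, revenue is at least the second-round welfare, which is at least $\mathbb Ev/2$. The ratio to FJU's revenue is at least $\ln(1/c)/16$, which is unbounded as $c\to0$.

When $\alpha_1=0$, any other winner leaves $k$ with nothing. In that case the gap persists even if the seller responds to an absence by running the same auction among those present. ∎

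### A.5 Proof of Proposition 3

The proof of Lemma 1 also applies when histories record absences. It gives $U_k(\emptyset)\ge I_k(\emptyset)$. So revenue is at most $\mathbb E\sum_j(\phi_j^1+W^*(j))x_j(\emptyset)$, which is at most $B$ by Proposition 1.

Arrange the buyers in $n$ *rows*, each containing one buyer from every group. Fairness depends only on groups. Hence from any feasible history there is an admissible continuation in which only one chosen row ever wins. All other buyers then have $u_k=0$.

Suppose absences are recorded and $n\ge2$. Use the auction defining $B$, followed by the efficient rule. If $k$ is absent in round one, let only some other row win from then on. Then $u_k(\emptyset)=I_k(\emptyset)$, and revenue is $B$.

Now suppose only winners are recorded. A sale never increases a residual, so $W^\circ$ is attained when some group wins round one. Let $a$ and $b$ be that group's members in rows 1 and 2.

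*The bound for $n\ge2$.* Give the first item to $a$, and continue with the most efficient rule in which row 2 never wins. By symmetry, row 2 contributes $W^\circ/n$ to the efficient rule, and its items can be reassigned to group-mates. So this continuation has welfare at least $W^\circ/2$. After the history $b$, let only row 2 win. Threaten row 2 with $a$ and everybody else with $b$. Then only $a$ has positive utility, equal to her first-round rent. Revenue is at least $W^\circ/2$.

*The bound for $n\ge3$.* Bar rows 1 and 2 from round one, and run the auction defining $B$ among the other outcomes. After $a$, let only row 1 win. After $b$, let only row 2 win. After any other outcome, use the efficient rule. Threaten row 1 with $b$ and everybody else with $a$. Then $u_k(\emptyset)=I_k(\emptyset)$ for every $k$.

The revenue is $B_{n-2}$, where $B_\ell$ denotes the expression defining $B$ with only $\ell$ rows eligible. Since $B_\ell$ is the expected maximum of $\ell$ i.i.d. variables, its increments are nonincreasing. Therefore
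$$B-B_{n-2}\le\frac2{n-1}(B-B_1).$$
Finally, $\mathbb E\bar\phi=\underline v\ge0$ and $\bar\phi\le1$ give $B_1\ge W^\circ\ge0$ and $B\le1+W^\circ$. So $B-B_1\le\min\{1,B\}$. ∎

### A.6 Proof of Theorem 2

**Rounding the residuals.** When group $i$ has $a_i>0$ and wins a round $t<T$, credit it with $w_t$ rounded up to a multiple of $\varepsilon a_i/T$. Utilities are unchanged. The rounded residual $\hat r_i$ takes at most $T/\varepsilon+2$ values and satisfies $\hat r_i\le r_i\le\hat r_i+\varepsilon a_i$. Hence fairness for the rounded instance implies fairness for the shares $(1-\varepsilon)\alpha_i$.

Lemma 1, Theorem 1 and Proposition 3 hold for the rounded instance, with the same proofs. Every originally feasible history remains feasible. An admissible rule can be extended arbitrarily to the new histories, which it never reaches, and this can only lower the minima in (2). So rounding decreases neither OPT nor $B$. We work in the rounded instance from here on.

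Feasibility and $W^*$ are computed by dynamic programming over $(t,\hat r)$. The mechanisms of Appendix A.5 and their payments depend only on this state and on which row, if any, is the only one allowed to win. This proves parts 2 and 3.

**Rounding the probabilities.** For part 1, let $1/\kappa=\lceil NT^2/\varepsilon\rceil$. Build a table indexed by $(t,\hat r,K,\lambda)$, with $\lambda\in\{0,\kappa,\dots,1\}$. Each entry stores a continuation rule and threat paths for $K$. It also stores their welfare $W$ and their total rent $C$ along those paths.

If $K=\emptyset$, store the efficient rule, which is optimal for every $\lambda$. If $t=T$, store the exact solution. Otherwise, enumerate all partitions $(K_j)$ allowed in (5) and all grid values $(\lambda_j)$. Read the pairs $(W_j,C_j)$ from the corresponding entries of the next round, and run the auction with subsidies $s_j=\lambda W_j$. This gives $\lambda W-C=\Phi(s)-\sum_jC_j$. Keep the best choice.

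We claim that each entry satisfies
$$\lambda W-C\ge J(h,K,\lambda)-|K|(T-t)\kappa W^\circ .\tag{7}$$
The seller can steer to any feasible history, so $W^*(hj)\le W^\circ$. Thus $J(hj,K_j,\cdot)$ is $W^\circ$-Lipschitz. Take a maximizer $(q,(K_j))$ in (5), and let $\lambda_j$ be $\lambda q_j$ rounded down to the grid. By Proposition 1(2),
$$\Phi(s)-\sum_jC_j\ge M(q)+\sum_j(\lambda q_jW_j-C_j).$$
If $K_j=\emptyset$, the $j$th summand equals $J(hj,\emptyset,\lambda q_j)$. Otherwise, by induction it is at least
$$\lambda_jW_j-C_j\ge J(hj,K_j,\lambda q_j)-\big(1+|K_j|(T-t-1)\big)\kappa W^\circ .$$
At most $|K|$ of the sets $K_j$ are nonempty, so summing proves (7).

By Lemma 1, the rule at the root entry earns at least $W-C\ge\mathrm{OPT}-\varepsilon W^\circ/T$. We have $W^\circ\le T$ always, and $W^\circ\le2\,\mathrm{OPT}\le T\,\mathrm{OPT}$ when $n\ge2$. This gives both revenue bounds.

The table has at most $T(T/\varepsilon+2)^L2^N(1/\kappa+1)$ entries. Each requires at most $(N+1)^N(1/\kappa+1)^{N+1}$ trials. Payments follow by evaluating (2) on the table. ∎

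**Proof of the Remark.** Suppose $H<T$, and let $\Theta=\sum_{t>H}w_t$. Then $\Theta+w_H\le\delta^{H-1}S\le\varepsilon S$. Consider the $H$-round problem with quotas $(a_i-\Theta)^+$. Truncating an admissible rule gives an admissible rule for this problem. It loses at most $\Theta$ in welfare and does not increase any $u_k(\emptyset)$. So the optimum and $B$ each fall by at most $\Theta$.

Apply Theorem 2 to the shorter problem, and append second-price auctions that ignore the history. These preserve EPIC and IR and add nonnegative revenue. On every path, group $i$ receives at least $(1-\varepsilon)(a_i-\Theta)-w_H\ge(\alpha_i-2\varepsilon)S$. ∎

### A.7 Proof of Theorem 3

We first prove an algebraic lemma, then use it to encode satisfiability in a geometric subset sum. A *Sidon set* is a set of integers whose positive differences are all distinct.

**Lemma 2.** *Let $\mathcal E\subseteq\{0,\dots,D\}$ be a Sidon set containing $0$, of size $\mu\ge2$. Put*
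$$G(z)=\sum_{s\in\mathcal E}z^s,\qquad d=9D^2,\qquad Q(z)=z^d-G(z).$$
*Then $Q$ has a unique positive root $\beta$, it satisfies $\beta>1$, and all roots of $Q$ have modulus less than $2$.*

*Suppose $E\in\mathbb Z[z]$ has degree at most $d+D$, has nonnegative coefficients at all exponents above $2D$, and vanishes at $\beta$. Then $E=QE_1$, where $E_1$ is the quotient of $E$ by $z^d$.*

*Proof.* The first claims follow from Descartes' rule of signs, from $Q(1)<0$, and from $|G(z)|<|z|^d$ for $|z|\ge2$. Write $Q=Q_1Q_2$, where $Q_1$ is the minimal polynomial of $\beta$. A tilde denotes reversal of the coefficients.

*Step 1: $\tilde Q_2=\pm Q_2$.* Let $P=Q_1\tilde Q_2$. It has degree $d$, and $P(z)P(1/z)=Q(z)Q(1/z)$. The right side has constant term $\mu+1$. At positive exponents it has exactly $\binom{\mu+1}2$ nonzero coefficients. Those at $d-s$, for $s\in\mathcal E$, equal $-1$, and the others equal $1$.

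The squares of the coefficients of $P$ thus sum to $\mu+1$, while $P$ needs at least $\mu+1$ terms. So $P$ has exactly $\mu+1$ terms, all with coefficient $\pm1$, and its exponents form a Sidon set. Exactly $\mu$ pairs of terms have opposite signs, so one term differs in sign from all the others. Its distances to them are the numbers $d-s$. One of these is $d$, so this term has exponent $0$ or $d$.

Hence $P=\pm Q$ or $P=\pm\tilde Q$. The latter would make $1/\beta$ a second positive root of $Q$. So $P=\pm Q$, as required.

*Step 2: $Q_2$ has a small multiple with nonnegative coefficients.* By Step 1, $Q_2$ divides both $Q$ and $\tilde Q$. It therefore divides the nonzero polynomial $z^D(G(z)G(1/z)-1)$, and $\deg Q_2\le2D$.

Let $\xi$ be a root of $Q_2$. If $|\arg\xi|\le\pi/(2D)$, then $G(\xi)G(1/\xi)$ has real part at least $\mu>1$, which is impossible. So some $e\le D$ has $e|\arg\xi|\in[\pi/2,\pi]$. The polynomial $(z^e-\xi^e)(z^e-\bar\xi^e)$ then has nonnegative coefficients. Multiply these over the roots of $Q_2$, with multiplicity. We obtain a multiple $R$ of $Q_2$ with nonnegative coefficients, $R(0)>0$ and $\deg R\le4D^2$.

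*Step 3: the middle coefficients of $E$ vanish.* Since $Q_1$ divides $E$, we have $ER=QZ$ with $\deg Z\le D+4D^2$. The polynomial $QZ=z^dZ-GZ$ has no term $z^e$ with $2D+4D^2<e<d$. For such $e$, the coefficient of $z^e$ in $ER$ is a sum of nonnegative terms. One of them is $R(0)$ times the coefficient of $z^e$ in $E$, so that coefficient is zero.

Thus $E=z^dE_1+E_0$ with $\deg E_0\le2D+4D^2$. The polynomial $GE_1+E_0$ vanishes at $\beta$. Its degree is at most $2D+4D^2<d-2D\le\deg Q_1$, so it is zero. Therefore $E=QE_1$. ∎

**Lemma 3.** *From a 3-CNF formula one can compute, in polynomial time, a polynomially bounded integer $m$ and rationals $\delta\in(1/2,1)$, $y$ and $\gamma>0$ with the following properties. Writing $\Sigma=\sum_{t\le m}w_t$, we have $2\gamma\le\delta^m$ and $\gamma\le y\le\Sigma-\gamma$. The formula is satisfiable if and only if some subset of $w_1,\dots,w_m$ has sum in $[y-\gamma,y+\gamma]$.*

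*Proof.* Assume each clause involves three distinct variables. Let $V$ be the set of literal occurrences. Introduce a constraint $C\subseteq V$ for each clause, with $y_C=2$, and for each pair of contradictory occurrences, with $y_C=1$. The formula is satisfiable exactly when some $U\subseteq V$ satisfies
$$y_C-|U\cap C|\in\{0,1\}\quad\text{for all }C.\tag{8}$$
Any two constraints share at most one occurrence.

*The polynomials.* Assign positive integer labels $\ell(u)$ and $\ell(C)$ to the occurrences and constraints, so that distinct multisets of at most four labels have distinct sums. A greedy choice keeps all labels below a polynomial bound $\Lambda$. Put $D=2\Lambda$ and
$$\mathcal E=\{0\}\cup\{\ell(u)+\ell(C):u\in C\}.$$
A nontrivial equality $s_1+s_2=s_3+s_4$ in $\mathcal E$ would require two constraints to share two occurrences. So $\mathcal E$ is a Sidon set, and $|\mathcal E|>|V|$. Take $G$, $d$, $Q$ and $\beta$ from Lemma 2.

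Let $e_u=\Lambda-\ell(u)$. By the choice of labels, the translates $e_u+\mathcal E$ overlap only at the points $\Lambda+\ell(C)$. Such a point lies in $e_u+\mathcal E$ exactly when $u\in C$. Define $Y$ to be $G\sum_uz^{e_u}$, with the coefficient at each exponent $\Lambda+\ell(C)$ replaced by $y_C$. Then $\deg Y\le2D$. Set $m=d+D+1$.

*The exact problem.* We claim that (8) is solvable if and only if $X(\beta)=Y(\beta)$ for some $0/1$ polynomial $X$ of degree less than $m$.

If $U$ solves (8), put $X_1=\sum_{u\in U}z^{e_u}$. Then $Y-GX_1$ has $0/1$ coefficients, and $X=z^dX_1+Y-GX_1$ works.

Conversely, write $X=z^dX_1+X_0$ with $\deg X_0<d$. Lemma 2, applied to $X-Y$, gives $Y-GX_1=X_0$. For each exponent $e$ of $X_1$, it follows that $e+\mathcal E\subseteq\bigcup_u(e_u+\mathcal E)$. Distinct translates of a Sidon set share at most one point, and $|\mathcal E|>|V|$. So $e=e_u$ for some $u$. Thus $X_1$ encodes a set $U$, and the coefficients of $X_0$ at the exponents $\Lambda+\ell(C)$ give (8).

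*Passing to a rational discount factor.* For any $0/1$ polynomial $X$ of degree less than $m$, the polynomial $E=X-Y$ has coefficients of modulus at most $2$. So $|E(\xi)|<2^{m+1}$ at each conjugate $\xi$ of $\beta$. If $E(\beta)\ne0$, its norm is a nonzero integer, and hence $|E(\beta)|\ge\Gamma:=2^{-(m+1)d}$. Also $|E'|\le m2^m$ on $[1,2]$.

By bisection, find a rational $b\in(1,2)$ within $\Gamma/(4m2^m)$ of $\beta$. Then $E(\beta)=0$ if and only if $|E(b)|\le\Gamma/4$. Take
$$\delta=1/b,\qquad y=\delta^{m-1}Y(b),\qquad\gamma=\delta^{m-1}\Gamma/4.$$
The subset sums of $w_1,\dots,w_m$ are exactly the numbers $\delta^{m-1}X(b)$. The remaining inequalities follow from $1\le Y(b)\le2\sum_{e\le2D}b^e$ and $m\ge4D+3$. ∎

In both parts below, $\Sigma_i$ denotes the weight that group $i$ wins in the first $m$ rounds.

**Proof of part 1.** A sequence of winning groups certifies feasibility, so the problem is in NP. For hardness, let $T=m+1$ and
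$$a_1=y+\gamma,\qquad a_2=\Sigma-y+\gamma,\qquad a_3=w_T-2\gamma.$$
These quotas sum to $S$. So $\sum_i(a_i-\Sigma_i)^+\le w_T$ holds exactly when all $m$ items are sold and $\Sigma_i\le a_i$ for each $i$. As $a_3<w_m$, this forces $\Sigma_3=0$. The other two inequalities then say $|\Sigma_1-y|\le\gamma$, and Lemma 3 applies.

**Proof of part 2.** Let $T=m+2$ and $w=w_{T-1}$, and set
$$a_1=y-\gamma+w_T,\qquad a_2=\Sigma-y-\gamma+w_T.$$

*The instance is feasible.* Since $\delta>1/2$, consecutive subset sums of $w_1,\dots,w_{T-1}$ differ by at most $w$. So one of them lies in $[y-\gamma,y-\gamma+w]$. Give these rounds to group 1 and the others to group 2. Each group then falls short of its quota by at most $w_T$, and the signed shortfalls sum to $2w_T-2\gamma-w\le w_T$. So this history is feasible.

In every round other than $T-1$, let all values be uniform on $[0,\kappa w/T]$, for a small constant $\kappa$. We specify the values in round $T-1$ at the end.

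*Unsatisfiable formulas.* Giving item $T-1$ to group 2 requires $\Sigma_1\ge y-\gamma$. Giving it to group 1 requires $\Sigma_2\ge\Sigma-y-\gamma$, and hence $\Sigma_1\le y+\gamma$. Leaving it unsold requires both. By Lemma 3, both cannot hold, so the winning group is fixed before that round's values are drawn. Revenue is at most welfare, and so is at most
$$w\Big(\max_i\ \mathbb E\max_{g(k)=i}v_k^{T-1}+\kappa\Big).\tag{9}$$

*Satisfiable formulas.* Assign the first $m$ rounds to the two groups so that $|\Sigma_1-y|\le\gamma$. Both residuals are then at most $w_T$, so either group may win round $T-1$.

At every history with this sequence of groups, give item $T-1$ to the first member of group 1 whose value is at least $\theta$. Let $\pi$ be the probability that there is one. If there is none, give the item to a fixed member of group 2, whose lowest possible value we denote by $\underline v_2$.

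Each buyer has a threat path with the same sequence of groups, because her group-mate can win in her place. Along it, her rents in the other rounds total at most $\kappa w$. By Lemma 1, revenue is at least
$$w\big(\pi\theta+(1-\pi)\underline v_2-4\kappa\big).\tag{10}$$

*Uniform values.* In round $T-1$, let group 1 be uniform on $[0,1]$ and group 2 uniform on $[2/3-10^{-4},\,2/3]$. Take $\theta=5/6$ and $\kappa=10^{-5}$, so that $\pi=11/36$. Then (9) is below $0.6667w$, while (10) exceeds $0.7174w$. Their ratio is below $0.93$.

*General values.* Fix a small $\epsilon>0$. Let each member of group 1 have value at least $1-\epsilon$ with probability $\epsilon$, and at most $\epsilon^2$ with probability $1-\epsilon-\epsilon^2$. A positive piecewise linear density achieves this. Let group 2 be uniform on $[2\epsilon-\epsilon^2,2\epsilon]$, and take $\theta=1-\epsilon$ and $\kappa=\epsilon^2$. Then (9) is $w(2\epsilon+O(\epsilon^2))$, while (10) is $w(4\epsilon-O(\epsilon^2))$. Their ratio tends to $1/2$ as $\epsilon\to0$. ∎

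### A.8 Proof of Proposition 4

We first show that raising every quota by one reduces $W^*(\emptyset)$ by at most $2L$. Simulate the efficient rule for the original quotas. Call a round before $T$ *spare* if the simulation leaves the item unsold or gives it to a group whose simulated residual is zero.

Before round $T$, the non-spare rounds won by group $i$ weigh at most $a_i+1$. So on every path the spare rounds weigh at least $S-1-\sum_ia_i-L\ge2L$. Divert spare items to group 1 until it has received weight at least one from them, then to group 2, and so on. In all other rounds, follow the simulation.

Each group absorbs weight less than two, so there are enough spare items, and welfare falls by less than $2L$. At round $T$, each residual for the raised quota is at most the simulated residual. Hence this policy is fair for the raised quotas.

Now take the quotas $a_i+1$, and round credits up to multiples of $1/T$, as in Appendix A.6. Each group's rounding error totals less than one, so fairness for this instance implies exact fairness for the original one. There are $T^{O(L)}$ states. Apply the last mechanism of Appendix A.5, and mark the quantities of the new instance with hats. Its revenue is
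$$\hat B_{n-2}\ge\hat W^\circ\ge\hat W^*(\emptyset)-1\ge W^*(\emptyset)-2L-1\ge\mathrm{OPT}-2L-1.\qquad∎$$
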